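# A short proof of the variation bounds for spherical averages over restricted dilates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wheeler's $L^p\to L^q$ bounds for the $r$-variation of spherical averages over a set of radii $E\subset[1,2]$. The only oscillatory input is the bound $|\widehat\sigma(\xi)|\lesssim|\xi|^{-(d-1)/2}$. The proof uses no wave propagators, no oscillatory kernel estimates and no interpolation theorem for operators.

## 1. The theorem

Let $d\ge2$, let $\sigma$ be normalized surface measure on the unit sphere of $\mathbb R^d$, and let $E\subset[1,2]$ be nonempty. Put

$$
A_tf(x)=\int f(x+t\omega)\,d\sigma(\omega),\qquad
V_rf(x)=\sup\Big(\sum_{i}|A_{t_i}f(x)-A_{t_{i-1}}f(x)|^r\Big)^{1/r}.
$$

The supremum is over finite increasing sequences in $E$, with the usual change for $r=\infty$.

Let $\beta$ be the upper Minkowski dimension of $E$ and $\gamma$ its Assouad dimension, so $0\le\beta\le\gamma\le1$. Write

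$$
m=d-1+2\gamma,\qquad D_0=d(d-1)+m,\qquad D_\beta=D_0-\beta m .
$$

Let $\mathcal Q\subset\mathbb R^3$ be the convex hull of the eight points

$$
\begin{aligned}
Q_1&=(0,0,0), & Q_B&=\Big(1-\tfrac{\beta}{d-1},\,1-\tfrac{\beta}{d-1},\,1\Big),\\
Q_2&=\tfrac{d-1}{d-1+\beta}\,(1,1,1), & Q_C&=\Big(\tfrac{d-2\beta}{d+1-2\beta},\,\tfrac1{d+1-2\beta},\,1\Big),\\
Q_3&=\tfrac1{d+1-\beta}\,(d-\beta,1,d-\beta), & Q_D&=\Big(1-\tfrac m{D_\beta},\,\tfrac{d-1}{D_\beta},\,1\Big),\\
Q_4&=\tfrac{d-1}{D_0}\,(d,1,d), & Q_D^1&=\Big(\tfrac{d-1}{D_\beta},\,\tfrac{d-1}{D_\beta},\,1\Big),
\end{aligned}
$$

and of the points $\widetilde Q_2,\widetilde Q_3,\widetilde Q_4$ obtained from $Q_2,Q_3,Q_4$ by setting the last coordinate to $0$.

**Theorem** (Wheeler [W]). *Suppose that*

$$
(1+\beta)(d-1+2\gamma)\le d(d-1). \tag{H}
$$

*If $(1/p,1/q,1/r)$ lies in the interior of $\mathcal Q$, then $\|V_rf\|_q\le C\|f\|_p$.*

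The hypothesis in [W] is that $d\ge4$, or $d=3$ and $\gamma\le\sqrt3-1$, or $d=2$ and $\gamma\le(\sqrt{17}-3)/4$. This says exactly that $(1+\gamma)(d-1+2\gamma)\le d(d-1)$, so it implies (H).

Our $Q_4$ is the point $Q_{4,\gamma}$ that is defined in [W] and obtained in the proof there. The vertex list in [W] misprints it as $Q_{4,\beta}$. Section 6 shows that the statement with $Q_{4,\beta}$ is false in general.

### Previous work

Beltran, Oberlin, Roncal, Seeger and Stovall [BORSS] treated $E=[1,2]$. Anderson, Hughes, Roos and Seeger [AHRS] proved the corresponding maximal estimates for general $E$.

The main step in Wheeler's proof is an $L^2\to L^q(\ell^2)$ square function estimate. It was found independently by Beltran, Roos and Seeger, and a sharp form for every $E$ appears in their paper with Rutar [BRRS, Theorem 1.5]. Both proofs refine the $TT^*$ argument of [AHRS], and I know of no simpler one in the literature.

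That route expands $A_t$ into half-wave operators and proves pointwise kernel bounds for these operators and their compositions. It then decomposes $TT^*$ dyadically in $|t-t'|$, proves two vector-valued bounds for each piece, interpolates and sums. To reach the theorem, [W] also uses mixed-norm interpolation and a localization lemma with error terms.

### What is new

The contribution is the proof. It makes three simplifications.

1. **Symmetry replaces the wave kernels.** We regard $t\mapsto A_tf(x)$ as a function radial about $x$. The scalar product of functions radial about $x$ and about $x'$ is given by the operator $A_{|x-x'|}$. So the elementary $L^2$ bound for a single average also supplies the almost orthogonality.
2. **One splitting replaces the dyadic sum.** Each level set is estimated by separating near and far pairs of centres at a single scale.
3. **Hölder's inequality replaces operator interpolation.** Our kernels have compact support, so we can reduce, without error terms, to bounded functions on subsets of a unit cube.

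The individual devices have precedents. Scalar products of translated radial functions, split according to the distance between the centres, are used for radial multipliers in [HNS] and [LRS]. Lemma 3 below is a duality argument in the style of the Halász–Montgomery large values method [M] and of Tomas [T]. Lemma 1 is a form of the classical Besov embedding for variation norms [BP].

No result of these papers is assumed. Besides basic real analysis and Plancherel's theorem, we use only

$$
|\widehat\sigma(\xi)|\lesssim|\xi|^{-\alpha},\qquad \alpha=\tfrac{d-1}2 \tag{1}
$$

(see [S, Chapter VIII]).

## 2. Set-up

We may take all functions to be real. The scale $\delta$ ranges over $\frac14,\frac18,\dots$. We write $X\lessapprox Y$ if $X\le C_\varepsilon\delta^{-\varepsilon}Y$ for every $\varepsilon>0$. Constants may depend on $d$, $E$ and the exponents.

Let $E_\delta=\{t:\operatorname{dist}(t,E)\le2\delta\}\subset[\frac12,\frac52]$. By the definitions of $\beta$ and $\gamma$, the set $E$ is covered by $\lessapprox\delta^{-\beta}$ intervals of length $\delta$, and $E\cap I$ by $\lessapprox(|I|/\delta)^\gamma$ of them for any interval $I$ with $|I|\ge\delta$. Hence

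$$
|E_\delta|\lessapprox\delta^{1-\beta},\qquad
|E_\delta\cap I|\lessapprox\delta\,(|I|/\delta)^\gamma\quad(|I|\ge\delta). \tag{2}
$$

Fix a smooth radial $\varphi$ supported in $\{|y|\le\frac12\}$ with $\widehat\varphi(\xi)=1+O(|\xi|^d)$. For example, take $\widehat\varphi=1-(1-\widehat\chi)^d$, where $\chi$ is a radial bump with integral $1$ and small support. Put $\varphi_s=s^{-d}\varphi(\cdot/s)$ and

$$
P_\delta f=(\varphi_\delta-\varphi_{2\delta})*f,\qquad
\widetilde P_\delta f=(\varphi_\delta+\varphi_{2\delta})*f.
$$

Both kernels are radial, are supported in $\{|y|\le\delta\}$, and have $L^1$ norm at most $C_0=2\|\varphi\|_1$. For continuous $f$, telescoping gives the locally uniformly convergent series

$$
f=\varphi_{1/2}*\varphi_{1/2}*f+\sum_\delta\widetilde P_\delta P_\delta f. \tag{3}
$$

We now drop the subscript from $P_\delta$ and $\widetilde P_\delta$. The multiplier of $P$ is $O(\min(1,|\delta\xi|^d))$, and hence $O(|\delta\xi|^\alpha)$. By (1) and Plancherel's theorem,

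$$
\|A_tPf\|_2\lesssim(\delta/t)^\alpha\|f\|_2\qquad\text{for all }t>0. \tag{4}
$$

This is our last use of the Fourier transform.

Define

$$
T_rf=V_r(\widetilde PPf),\qquad
R_xf(y)=\mathbf 1_{E_\delta}(|y|)\,A_{|y|}Pf(x),\qquad
S_rf(x)=\|R_xf\|_{L^r(\mathbb R^d)}.
$$

Thus $R_xf$ is the radial part of $Pf(x+\cdot)$, restricted to radii in $E_\delta$. Polar coordinates and Jensen's inequality give, for $1\le r<\infty$,

$$
S_rf(x)^r\approx\int_{E_\delta}|A_tPf(x)|^r\,dt,\qquad
S_rf(x)\le\|Pf\|_r\le C_0\|f\|_r. \tag{5}
$$

**Lemma 1.** *For $1\le r<\infty$ we have $T_rf\lesssim\delta^{-1/r}S_rf$ pointwise.*

*Proof.* Fix $x$. Let $g=Pf$, let $\phi$ be the kernel of $\widetilde P$, and put $u(t)=A_t(\phi*g)(x)$. Since $\phi$ is radial, for every rotation $M$,

$$
(\phi*g)(x+tMe_1)=\int\phi(te_1-y)\,g(x+My)\,dy.
$$

Averaging over $M$ gives $u(t)=\int\phi(te_1-y)A_{|y|}g(x)\,dy$.

We have $|\phi|+\delta|\nabla\phi|\lesssim\delta^{-d}$. The sphere $|y|=s$ meets the ball $|y-te_1|\le\delta$ only if $|s-t|\le\delta$, and then in a set of area $O(\delta^{d-1})$. So for $t\ge\frac12$,

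$$
|u(t)|+\delta|u'(t)|\lesssim\delta^{-1}\int_{t-\delta}^{t+\delta}|A_sg(x)|\,ds.
$$

Consider the intervals $I=[k\delta,(k+1)\delta)$ that meet $E$. Their triples $3I$ lie in $E_\delta$ and have bounded overlap. Both $\sup_I|u|$ and $\int_I|u'|$ are $O(\mu_I)$, where $\mu_I=\delta^{-1}\int_{3I}|A_sg(x)|\,ds$.

An increasing sequence in $E$ enters and leaves each $I$ at most once. The absolute values of the increments of $u$ within $I$ sum to $O(\mu_I)$, and an increment from $I$ to $I'$ is $O(\mu_I+\mu_{I'})$. By Hölder's inequality,

$$
T_rf(x)^r\lesssim\sum_I\mu_I^r\lesssim\delta^{-1}\int_{E_\delta}|A_sg(x)|^r\,ds. \qquad\blacksquare
$$

## 3. The square function

We apply (4) twice: with $t\approx1$ for nearby centres, and with $t=|x-x'|$ for distant centres $x,x'$.

**Lemma 2.** *If $K$ is a cube of side $\rho\ge\delta$ and $g\in L^2$, then*

$$
\int_K(S_2g)^2\lessapprox\delta^d(\rho/\delta)^\gamma\|g\|_2^2 .
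$$

*Proof.* Let $x_K$ be the centre of $K$, and partition $\mathbb R$ into intervals $I$ of length $\rho$. Let $g_I$ be the restriction of $g$ to the shell $\{y:\operatorname{dist}(|y-x_K|,I)\le d\rho\}$. These shells have bounded overlap.

The value $A_tPg(x)$ depends only on $g(y)$ with $\big||y-x|-t\big|\le\delta$. So it equals $A_tPg_I(x)$ when $x\in K$ and $t\in E_\delta\cap I$. By (5) and (4),

$$
\int_K(S_2g)^2\lesssim\sum_I\int_{E_\delta\cap I}\|A_tPg_I\|_2^2\,dt
\lesssim\delta^{d-1}\sum_I|E_\delta\cap I|\,\|g_I\|_2^2 .
$$

Now apply (2). $\blacksquare$

**Lemma 3.** *Let $q_\gamma=2+2\gamma/\alpha=2m/(d-1)$. If $f$ is supported in a unit cube, then*

$$
\|S_2f\|_{q_\gamma}\lessapprox\delta^{d/q_\gamma}\|f\|_2 .
$$

*Proof.* Normalize $\|f\|_2=1$, so that $S_2f\le C_0$. Fix $0<\lambda\le C_0$ and let $\Omega=\{S_2f>\lambda\}$. By the support assumption, $\Omega$ is bounded and $|\Omega|\lesssim1$. For $x\in\Omega$ put

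$$
h_x=\frac{R_xf}{S_2f(x)},\qquad k_x=(Ph_x)(\cdot-x).
$$

The function $h_x$ is radial, is supported where $|y|\in E_\delta$, and has $L^2$ norm $1$. It depends continuously on $x$. Since $P$ is self-adjoint, $\langle g,k_x\rangle=\langle R_xg,h_x\rangle$ for all $g\in L^2$. Therefore

$$
\langle f,k_x\rangle=S_2f(x),\qquad|\langle g,k_x\rangle|\le S_2g(x). \tag{6}
$$

*Distant centres.* If $u,v\in L^2$ are radial, then $\langle u(\cdot+z),v\rangle$ depends only on $|z|$. Averaging over the direction of $z$ shows that it equals $\langle A_{|z|}u,v\rangle$. So (4) gives, for $x\ne x'$,

$$
|\langle k_x,k_{x'}\rangle|
=|\langle A_{|x-x'|}Ph_x,\,Ph_{x'}\rangle|
\le C_1\Big(\frac{\delta}{|x-x'|}\Big)^{\alpha}.
$$

We may take $C_1\ge C_0^2$. Set $\rho=\delta\,(2C_1/\lambda^2)^{1/\alpha}$. Then $\rho\ge\delta$, and

$$
|\langle k_x,k_{x'}\rangle|\le\lambda^2/2\qquad\text{if }|x-x'|\ge\rho. \tag{7}
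$$

*Nearby centres.* Tile $\mathbb R^d$ by a grid of cubes $K$ of side $\rho$, and put $F_K=\int_{\Omega\cap K}k_x\,dx$. By (6), Cauchy–Schwarz and Lemma 2,

$$
\|F_K\|_2^2=\int_{\Omega\cap K}\langle F_K,k_x\rangle\,dx
\le\int_{\Omega\cap K}S_2F_K
\lessapprox\big(\delta^d(\rho/\delta)^\gamma|\Omega\cap K|\big)^{1/2}\|F_K\|_2 .
$$

Since $(\rho/\delta)^\gamma\approx\lambda^{2-q_\gamma}$, it follows that

$$
\sum_K\|F_K\|_2^2\lessapprox\delta^d\lambda^{2-q_\gamma}|\Omega|. \tag{8}
$$

*Conclusion.* By (6), $\lambda|\Omega|\le\langle f,\sum_KF_K\rangle\le\|\sum_KF_K\|_2$. Square this and expand. Each cube touches $3^d$ cubes, counting itself, and (7) applies to every pair of cubes that do not touch. Hence

$$
\lambda^2|\Omega|^2\le3^d\sum_K\|F_K\|_2^2+\tfrac12\lambda^2|\Omega|^2 .
$$

With (8), this gives $|\Omega|\lessapprox\delta^d\lambda^{-q_\gamma}$, uniformly in $\lambda$. Therefore

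$$
\|S_2f\|_{q_\gamma}^{q_\gamma}
\lessapprox\int_0^{C_0}\lambda^{q_\gamma-1}\min(1,\delta^d\lambda^{-q_\gamma})\,d\lambda
\lesssim\delta^d\log(1/\delta). \qquad\blacksquare
$$

## 4. The polytope

Call $(a,b,c;\kappa)\in[0,1]^3\times\mathbb R$ *admissible* if

$$
\|T_{1/c}f\|_{1/b}\lessapprox\delta^\kappa|G|^a
$$

whenever $|f|\le\mathbf 1_G$ and $G$ is a subset of a unit cube with $|G|>0$. Two properties follow directly.

* **The admissible set is convex.** Apply Hölder's inequality first to the sum defining the variation, and then to the integral in $x$.
* **Decreasing $a$ or $c$ preserves admissibility.** Indeed $|G|\le1$, and $\ell^r$ norms decrease as $r$ increases.

The following five points are admissible. The last four rows use Lemma 1, and the rows for $X_2$ and $Y$ also use (2).

| Point | Reason |
|---|---|
| $X_0=(0,0,0;\,0)$ | $T_\infty f\le2C_0^2\lVert f\rVert_\infty$ |
| $X_1=(1,0,1;\,-1)$ | $S_1f\le C_0\lVert f\rVert_1$, by (5) |
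| $X_2=(1,1,1;\,-\beta)$ | $\lVert S_1f\rVert_1\lesssim\lvert E_\delta\rvert\,\lVert f\rVert_1$, by Fubini |
| $Y=\big(\frac12,\frac12,\frac12;\,\frac{d-1-\beta}2\big)$ | $\lVert S_2f\rVert_2^2\lesssim\delta^{d-1}\lvert E_\delta\rvert\,\lVert f\rVert_2^2$, by (4) |
| $Z=\big(\frac12,\frac{d-1}{2m},\frac12;\,\frac{D_0}{2m}-1\big)$ | Lemma 3, as $\frac d{q_\gamma}-\frac12=\frac{D_0}{2m}-1$ |

By Lemma 1 and Cauchy–Schwarz,

$$
T_1f\lesssim\delta^{-1}|E_\delta|^{1/2}S_2f\lessapprox\delta^{-\beta/2}\cdot\delta^{-1/2}S_2f.
$$

So the estimates in the last two rows also give the admissible points

$$
Y'=\Big(\tfrac12,\tfrac12,1;\,\tfrac{d-1-2\beta}2\Big),\qquad
Z'=\Big(\tfrac12,\tfrac{d-1}{2m},1;\,\tfrac{D_\beta}{2m}-1\Big).
$$

Substitution verifies the following six identities.

| Identity | Weight $w$ |
|---|---|
| $(Q_2;0)=(1-w)X_2+wY$ | $2\beta/(d-1+\beta)$ |
| $(Q_B;0)=(1-w)X_2+wY'$ | $2\beta/(d-1)$ |
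| $(Q_3;0)=(1-w)X_1+wY$ | $2/(d+1-\beta)$ |
| $(Q_C;0)=(1-w)X_1+wY'$ | $2/(d+1-2\beta)$ |
| $(Q_4;0)=(1-w)X_1+wZ$ | $2m/D_0$ |
| $(Q_D;0)=(1-w)X_1+wZ'$ | $2m/D_\beta$ |

The first four weights lie in $[0,1]$ because $2\beta\le d-1$. This is clear for $d\ge3$, and for $d=2$ condition (H) forces $\beta\le\frac13$. The last two lie in $[0,1]$ because (H) says that $D_\beta\ge2m$.

Finally, $(Q_1;0)=X_0$, the points $\widetilde Q_i$ arise from $Q_i$ by decreasing $c$, and $Q_D^1$ arises from $Q_D$ by decreasing $a$. We conclude that

$$
(v;0)\text{ is admissible for every }v\in\mathcal Q. \tag{9}
$$

The construction also shows that $\mathcal Q\subset\{0\le b\le a\le1,\ 0\le c\le1\}$.

## 5. Proof of the theorem

Let $(1/p,1/q,1/r)$ be interior to $\mathcal Q$. In particular $1<p<q<\infty$. Choose $a>1/p$ such that $(a,1/q,1/r)$ is still interior. For small $\theta>0$ there is $v\in\mathcal Q$ with

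$$
(a,\tfrac1q,\tfrac1r)=(1-\theta)v+\theta(\tfrac12,\tfrac12,\tfrac12).
$$

The last coordinate of $Y$ is positive. So (9) and convexity give $\eta>0$ such that

$$
\|T_rf\|_q\lesssim\delta^\eta|G|^a
$$

whenever $|f|\le\mathbf 1_G$ and $G$ lies in a unit cube.

Next let $f$ be supported in a unit cube, with $\|f\|_p=1$. Split $f$ along the sets $G_0=\{0<|f|\le1\}$ and $G_k=\{2^{k-1}<|f|\le2^k\}$, $k\ge1$. Since $|G_k|\lesssim2^{-kp}$ and $pa>1$,

$$
\|T_rf\|_q\lesssim\delta^\eta\sum_{k\ge0}2^{k(1-pa)}\lesssim\delta^\eta .
$$

For general $f\in L^p$, tile $\mathbb R^d$ by unit cubes $K$. The function $T_r(f\mathbf 1_K)$ vanishes at distance greater than $3$ from $K$. By bounded overlap and $p\le q$,

$$
\|T_rf\|_q^q\lesssim\sum_K\|T_r(f\mathbf 1_K)\|_q^q
\lesssim\delta^{\eta q}\sum_K\|f\mathbf 1_K\|_p^q\le\delta^{\eta q}\|f\|_p^q .
$$

The resulting bounds for $\|T_rf\|_q$ are summable over dyadic $\delta$.

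For the remaining term $g=\varphi_{1/2}*\varphi_{1/2}*f$ in (3), the mean value theorem gives

$$
V_rg(x)\le\sup_{|y-x|\le2}|\nabla g(y)|\lesssim\int_{|y-x|\le3}|f(y)|\,dy .
$$

So $\|V_rg\|_q\lesssim\|f\|_p$ by Young's inequality. Summing in (3) proves the theorem for continuous $f\in L^p$, which is the a priori estimate of [W]. $\blacksquare$

## 6. Two remarks on the statement

**General $L^p$ functions.** The estimate extends to every Borel $f\in L^p$ in the standard way. Choose $f_n\in C_c$ with $\|f-f_n\|_p\le4^{-n}$, and a lower semicontinuous $g\in L^p$ with $g\ge\sum_n2^n|f-f_n|$ everywhere. Write $g$ as an increasing limit of nonnegative $g_k\in C_c$, and fix $t_0\in E$. The functions

$$
\sup_{t\in E}A_tg_k\le A_{t_0}g_k+V_rg_k
$$

are bounded in $L^1$ of every ball. By monotone convergence, $\sup_{t\in E}A_tg(x)<\infty$ for almost every $x$.

For such $x$, $A_tf_n(x)\to A_tf(x)$ uniformly on $E$. The limit is therefore continuous on $E$, so $V_rf$ is measurable. Also $V_rf\le\liminf_n V_rf_n$ almost everywhere, and Fatou's lemma gives the estimate.

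**The vertex $Q_{4,\gamma}$ cannot be replaced by $Q_{4,\beta}$.** We use a special case of the Knapp example in [AHRS]. Take $d\ge4$ and $E=\{1+1/n:n\ge1\}$, so that $\beta=\frac12$ and $\gamma=1$. Let $\tau=n^{-1/2}$ with $n$ large. Write $y=(y',y_d)$, and for a large fixed $C$ let $f$ be the indicator function of

$$
\{y:\ \big||y|-1\big|\le C\tau^4,\ |y'|\le C\tau\}.
$$

Then $\|f\|_p\lesssim\tau^{(d+3)/p}$.

The points $x=(x',-s)$ with $|x'|\le\tau^3$ and $0\le s\le\tau^2$ fill a set of measure $\approx\tau^{3d-1}$. For each of them there is $t\in E$ with $|t-1-s|\le\tau^4$. If $\omega$ is a unit vector with $|\omega-e_d|\le\tau$, then $|x'+t\omega'|\le3\tau$ and

$$
|x+t\omega|^2=(t-s)^2+|x'|^2+2t\,x'\cdot\omega'+2ts(1-\omega_d)=1+O(\tau^4).
$$

Thus $A_tf(x)\gtrsim\tau^{d-1}$, while $A_2f(x)=0$. Letting $\tau\to0$, we see that $\|V_rf\|_q\lesssim\|f\|_p$ requires

$$
\frac{d+3}p-\frac{3d-1}q\le d-1 .
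$$

At $Q_{4,\beta}=\frac{d-1}{d^2}(d,1,d)$ the left side equals $(d-1)(1+d^{-2})$. So the estimate fails near this point, and in particular at interior points of the polytope formed with it. At $Q_{4,\gamma}=\frac{d-1}{d^2+1}(d,1,d)$ equality holds.
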